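\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Isom}{\mathrm{Isom}^+}
\newcommand{\acts}{\curvearrowright}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Boundary cocycles from Busemann functions]{Explicit cocycles on the Furstenberg boundary from Busemann functions, and injectivity in degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{BS}, Bucher and Savini computed low degree cocycles spanning the kernel of Monod's evaluation map $H^*_m(G\acts G/P)\to H^*_m(G)$, for $G$ a product of isometry groups of real hyperbolic spaces and for $G=\SL(3,\K)$, $\K=\R,\mathbb C$. They deduced that the comparison map of these groups is injective in degree $3$. We give short proofs of these results. Each cocycle is obtained in a few lines, by writing the primitives required by Monod's spectral sequence in terms of Busemann functions. Injectivity is proved separately, by an argument that needs neither the cocycles nor the spectral sequence.
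\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple Lie group with finite center, $P$ a minimal parabolic subgroup and $X=G/P$ the Furstenberg boundary. We write $H^*_m(G)$ and $H^*_m(G\acts X)$ for the cohomology of the complexes $L^0(G^{*+1})^G$ and $L^0(X^{*+1})^G$ of invariant real measurable cochains. Pulling back along $G\to X$ gives the evaluation map
$$ev:H^*_m(G\acts X)\longrightarrow H^*_m(G),$$
whose kernel is denoted by $NH^*_m(G\acts X)$. Let $\fa$ be the Lie algebra of a maximal split torus $A<P$, and let $w_0$ represent the longest element of the Weyl group.

\begin{thm}[{Monod \cite[Theorem B]{Mon22}}]\label{monod}
The map $ev$ is onto. For $\ell\geq3$ there is an exact sequence
\begin{equation}\label{ses}
0\longrightarrow(\wedge^{\ell-2}\fa^*)^{w_0}\overset{i}{\longrightarrow}NH^\ell_m(G\acts X)\longrightarrow(\wedge^{\ell-1}\fa^*)^{w_0}\longrightarrow0,
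\end{equation}
and for $\ell=2$ the same holds with the left term replaced by $0$.
\end{thm}

The maps in \eqref{ses} come from differentials of a spectral sequence. The main results of Bucher and Savini \cite{BS}, stated below as Theorems \ref{hyp3}--\ref{sl3}, are formulas for $i$ and for a section $s$ of \eqref{ses}. Their proofs move each tuple of boundary points to a standard position and apply a contracting homotopy. This takes twenty-seven Iwasawa projections for hyperbolic spaces, and a computer calculation for $\SL(3,\K)$. In degrees $2$ and $3$ they also indicate quicker ways to see that the cocycles span the kernel. Those arguments do not identify the maps $i$ and $s$, and no such shortcut is given in degree $4$.

We compute the same differentials with other primitives. The cocycle one starts from is a product of coboundaries of Busemann functions, so primitives are supplied by the Leibniz rule. It only remains to make them invariant, by adding logarithms of distances or of determinants.

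\subsection{Products of isometries of real hyperbolic spaces}
Let $G=\prod_{j=1}^k\Isom(\HH^{n_j})$, with all $n_j\geq2$. We use the upper half space model in each factor, so that $X=\prod_j(\R^{n_j-1}\cup\{\infty\})$. The group $P$ fixes $(\infty,\dots,\infty)$ and $A$ consists of the tuples of homotheties $x\mapsto\lambda_jx$, $\lambda_j>0$. The coordinates $\log\lambda_j$ identify $\fa$ with $\R^k$. Applying the formula
$$L(x_0,x_1,x_2,x_3)=\log\frac{\|x_2-x_0\|\,\|x_3-x_1\|}{\|x_2-x_1\|\,\|x_3-x_0\|}$$
in each factor defines, almost everywhere, a logarithmic cross ratio $L:X^4\to\fa$. Here $w_0$ acts on $\fa$ by $-1$, so the kernel of $ev$ is a copy of $\wedge^2\fa^*$ in each of the degrees $3$ and $4$.

\begin{thm}[{\cite[Theorem 2]{BS}}]\label{hyp3}
The section $s:\wedge^2\fa^*\to NH^3_m(G\acts X)$ takes $\alpha$ to the class of the invariant alternating cocycle
$$(x_0,\dots,x_3)\longmapsto4\,\alpha\big(L(x_0,x_1,x_2,x_3),L(x_1,x_2,x_3,x_0)\big).$$
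\end{thm}

As in \cite{BSalt}, a cochain is called \emph{non-alternating} if its alternation is zero.

\begin{thm}[{\cite[Theorem 3]{BS}}]\label{hyp4}
The isomorphism $i:\wedge^2\fa^*\to NH^4_m(G\acts X)$ takes $\alpha$ to the class of the invariant non-alternating cocycle
$$(x_0,\dots,x_4)\longmapsto2\,\alpha\big(L(x_0,x_1,x_2,x_3),L(x_1,x_2,x_3,x_4)\big).$$
\end{thm}

\begin{rem}
Our normalizations are those of \cite{BS}, where this formula is printed without the factor $2$. The factor is lost in the last step of \cite[Subsection 4.5]{BS}: the three terms computed there add up to the cocycle above, modulo a coboundary. The printed formula is therefore the isomorphism $\frac12i$.
\end{rem}

\subsection{The group $\SL(3,\K)$}
Let $G=\SL(3,\K)$ with $\K=\R$ or $\mathbb C$, let $P$ be upper triangular and $A$ positive diagonal. The element $w_0$ acts on $\fa$ as a reflection. Thus $(\wedge^2\fa^*)^{w_0}=0$, and $(\fa^*)^{w_0}$ is spanned by the middle diagonal entry $e_2^*$.

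A point of $X$ is a flag $F=(v,\varphi)$, given by a nonzero vector of $\K^3$ and a nonzero linear form with $\varphi(v)=0$, both up to scaling. The triple ratio and the cross ratios of flags $F_j=(v_j,\varphi_j)$ are \cite[Section 2]{BFG}
$$\tau(F_0,F_1,F_2)=\frac{\varphi_0(v_1)\varphi_1(v_2)\varphi_2(v_0)}{\varphi_1(v_0)\varphi_2(v_1)\varphi_0(v_2)},\qquad
z_{ij}=\frac{\varphi_i(v_k)\det(v_i,v_j,v_l)}{\varphi_i(v_l)\det(v_i,v_j,v_k)},$$
where $(i,j,k,l)$ is an even permutation of $(0,1,2,3)$.

\begin{thm}[{\cite[Theorem 4]{BS}}]\label{sl2}
The section $s:(\fa^*)^{w_0}\to NH^2_m(G\acts X)$ takes $e_2^*$ to the class of the invariant alternating cocycle $\log|\tau|$.
\end{thm}

\begin{thm}[{\cite[Theorem 5]{BS}}]\label{sl3}
The isomorphism $i:(\fa^*)^{w_0}\to NH^3_m(G\acts X)$ takes $e_2^*$ to the class of the invariant non-alternating cocycle $-\frac23\log|z_{10}/z_{23}|$.
\end{thm}

\subsection{Bounded cohomology}
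Replacing $L^0$ by $L^\infty$ defines the bounded cohomology $H^*_{m,b}$, together with a comparison map $H^*_{m,b}(G)\to H^*_m(G)$. Monod asked whether this map is always an isomorphism \cite[Problem A]{Mon06}. Kupers, Rudenko and Sierra \cite{KRS} have recently shown that it is not injective in degree $5$ for $\SL(3,\mathbb C)$. In degree $3$ one has the following.

\begin{thm}[{\cite[Theorems 10 and 11]{BS}}]\label{inj}
The comparison map $H^3_{m,b}(G)\to H^3_m(G)$ is injective for $G=\prod_{j=1}^k\Isom(\HH^{n_j})$, $n_j\geq 2$, and for $G=\SL(3,\K)$.
\end{thm}

For a single hyperbolic factor see \cite{Bloch,BM,Pieters,Mon22}, and for the first proofs for $\SL(3,\K)$ see \cite{Mon04,BBI}. The proof in \cite{BS} uses Theorem \ref{monod}, the cocycles of Theorems \ref{hyp3} and \ref{sl3}, and a verification that their classes are unbounded. We replace these three ingredients by one statement, which holds for every $G$. Two points of $X$ are \emph{opposite} if they form a pair in the $G$-orbit of $(P,w_0P)$. This orbit is open and conull.

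\begin{prop}\label{reduction}
Let $G$ be a connected semisimple Lie group with finite center. Every class in the kernel of $H^3_{m,b}(G)\to H^3_m(G)$ is represented by the pullback to $G^4$ of a coboundary $\delta h$, where $h$ is a $G$-invariant Borel function on the pairwise opposite triples in $X$, and $\delta h$ is bounded on the set of all pairwise opposite quadruples.
\end{prop}

From there we conclude with the ideas of \cite{BS}: counting orbits of triples for products, and producing a quasimorphism for $\SL(3,\K)$. The second argument becomes shorter because our bound on $\delta h$ holds everywhere, not just almost everywhere. A related criterion is \cite[Propositions 3 and 6]{BScont}. It rests on the spectral sequence and leaves the unboundedness of the kernel of $ev$ as a condition to be checked.

\subsection*{Plan of the paper}
Section \ref{sec:ss} recalls how $i$ and $s$ are defined. Section \ref{sec:red} proves Proposition \ref{reduction}, using only Subsection \ref{sec:iwasawa}. Products of hyperbolic isometry groups are treated in Section \ref{sec:hyp}, and $\SL(3,\K)$ in Section \ref{sec:sl}.

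\section{Monod's spectral sequence and its differentials}\label{sec:ss}

\subsection{Cochains on the symmetric space}\label{sec:iwasawa}
Write $G=ANK$ and $P=MAN$, with $K$ maximal compact and $M$ the centralizer of $A$ in $K$. Elements of the Weyl group are represented in $K$. Let $Y=G/K$, with base point $o$. The points $x_+=P$ and $x_-=w_0P$ of $X$ have joint stabilizer $MA$.

Our cochains are functions of points $z_0,z_1,\ldots\in Y$ and $x_0,x_1,\ldots\in X$. We write $d$ for the homogeneous coboundary in the $z$-variables and $\delta$ for the one in the $x$-variables. Boundary points appear as subscripts, and we abbreviate $u_{x_0x_2}$ to $u_{02}$, $u_{x_+}$ to $u_+$, and so on.

Define $\pi:Y\to\fa$ by $\pi(an\,o)=\log a$. Translation by an element of $P$ changes $\pi$ by a constant. Hence the \emph{Busemann cocycle}
$$\omega_{gP}(z_0,z_1)=\pi(g^{-1}z_1)-\pi(g^{-1}z_0)$$
is a well defined, continuous, $G$-invariant map $X\times Y^2\to\fa$, and $d\omega_x=0$. To $\alpha\in\wedge^p\fa^*$ we attach the $d$-cocycles
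$$\alpha_x(z_0,\dots,z_p)=\alpha\big(\omega_x(z_0,z_1),\dots,\omega_x(z_{p-1},z_p)\big).$$

We use the following standard facts.
\begin{enumerate}
\item[(a)] Measurable and continuous cochains give the same group cohomology, both in the ordinary case \cite[Theorem A]{AM} and in the bounded case \cite[Proposition 7.5.1]{Mon01}. For a closed subgroup $S<G$, these cohomologies are computed by the complex $C(Y^{*+1})^S$ of continuous invariant cochains and by its bounded subcomplex, respectively \cite[Chapter III]{Gui}, \cite[Section 7.4]{Mon01}.
\item[(b)] The bounded cohomology of an amenable group, such as $P$ or $MA$, vanishes in positive degrees \cite[Corollary 7.5.11]{Mon01}.
\item[(c)] Restriction $H^p_m(S)\to H^p_m(A)=\wedge^p\fa^*$ is an isomorphism for $S=P$ \cite[Proposition 3.1]{Mon22}, and for $S=MA$ since $M$ is compact.
\end{enumerate}
As in \cite{BS}, a form $\alpha$ is identified with the class of the inhomogeneous cocycle $\alpha(\log a_1,\dots,\log a_p)$ on $A$. This cocycle is the restriction of $\alpha_+$. So in both cases of (c) the inverse isomorphism is $\alpha\mapsto[\alpha_+]$.

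\subsection{The maps $i$ and $s$}
Monod's spectral sequence \cite[Section 6]{Mon22} is that of the double complex $C^{p,q}=L^0(G^{p+1}\times X^q)^G$, with differentials $d^\uparrow=d$ and $d^\rightarrow=(-1)^{p+1}\delta$. We view invariant functions on $Y^{p+1}\times X^q$ as elements of $C^{p,q}$. Evaluation at $x_+$ and at $(x_+,x_-)$ identifies the $d$-cohomology of the columns $q=1$ and $q=2$ with $H^*_m(P)$ and $H^*_m(MA)$. In either column, $\alpha$ is therefore represented by $\alpha_{x_0}$.

By construction, $i$ is the differential from the column $q=2$ to the row $p=0$. The differential from the column $q=1$ to that row is defined modulo the image of $i$, and its lifts are the sections $s$. Such a differential is computed by alternately applying $d^\rightarrow$ and choosing any $d^\uparrow$-primitive.

Explicitly, let $\alpha\in(\wedge^p\fa^*)^{w_0}$ and $q\in\{1,2\}$. Suppose that $\beta_j\in C^{p-j,q+j}$ satisfy
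\begin{equation}\label{chain}
\beta_0=\alpha_{x_0},\qquad d\beta_j=\delta\beta_{j-1}\quad(1\leq j\leq p).
\end{equation}
Then $\delta\beta_p$ depends only on the boundary variables, and
\begin{equation}\label{answer}
\varepsilon_p\,[\delta\beta_p]=\begin{cases}s(\alpha)&\text{if }q=1,\\ i(\alpha)&\text{if }q=2.\end{cases}
\end{equation}
Here $\varepsilon_p=\prod_{j=0}^p(-1)^{j+1}$ collects the signs in $d^\rightarrow$, so $\varepsilon_1=-1$ and $\varepsilon_2=1$. In Theorems \ref{hyp3} and \ref{sl2} the left term of \eqref{ses} vanishes, so the section is unique. To prove Theorems \ref{hyp3}--\ref{sl3} it thus suffices to solve \eqref{chain} and compute $\delta\beta_p$.

\section{The kernel of the comparison map in degree three}\label{sec:red}

We write $u\sim u'$ if $u-u'$ is bounded as a function of all its variables, boundary points included.

\begin{lem}\label{quasi}
Let $S=P$ or $MA$, let $p\geq1$, and let $u\in C(Y^{p+1})^S$ satisfy $du\sim0$. Then $u\sim\alpha_++d\eta$ for some $\alpha\in\wedge^p\fa^*$ and $\eta\in C(Y^p)^S$.
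\end{lem}

\begin{proof}
By (b), $du=du'$ with $u'\in C(Y^{p+1})^S$ bounded. Apply (c) to the cocycle $u-u'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
By (a), a class in the kernel is represented by a bounded cocycle $d\kappa$ with $\kappa\in C(Y^3)^G$. We take primitives up to bounded error, after fixing first one and then two boundary points. This imitates the first columns of Monod's double complex, and the first step adapts the proof of \cite[Corollary 3.2]{Mon22}.

\smallskip\noindent\emph{One point.}
Lemma \ref{quasi} gives $\kappa\sim\alpha_++d\eta$ with $\eta\in C(Y^2)^P$. For $a,b\in A$, the quantity
$$d\eta(o,ao,abo)=\eta(o,ao)+\eta(o,bo)-\eta(o,abo)$$
is symmetric in $a$ and $b$. Hence
$$\kappa(o,ao,abo)-\kappa(o,bo,abo)\sim2\alpha(\log a,\log b).$$
The left side is invariant under the Weyl group, because $\kappa$ is $G$-invariant and $K$ fixes $o$. A bounded bilinear form is zero, so $\alpha$ is invariant too. Invariance under the reflection in a coroot $r$ gives $\alpha(r,r^\perp)=0$, that is, $\alpha(r,\cdot)=0$. The coroots span $\fa$, so $\alpha=0$. Setting $\eta_{gP}(z,z')=\eta(g^{-1}z,g^{-1}z')$ and using the invariance of $\kappa$, we obtain
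\begin{equation}\label{one}
d\eta_x\sim\kappa.
\end{equation}

\smallskip\noindent\emph{Two points.}
By \eqref{one}, the $MA$-invariant cochain $\eta_--\eta_+$ has bounded coboundary. Lemma \ref{quasi} gives $\eta_--\eta_+\sim\lambda_++d\theta$ with $\lambda\in\fa^*$ and $\theta\in C(Y)^{MA}$. Evaluating at $(o,ao)$ we find
$$\lambda(\log a)\sim\eta(o,w_0^{-1}aw_0\,o)-\eta(o,ao).$$
The right side changes sign under the involution $a\mapsto w_0^{-1}aw_0$, so $\lambda\circ w_0=-\lambda$. Replace $\eta$ by $\eta+\frac12\lambda_+$. This preserves \eqref{one} and subtracts $\lambda(\log a)$ from the right side, which becomes bounded. Applying the lemma again, we now have $\lambda=0$. For an opposite pair $(x,y)=(gx_+,gx_-)$ put $\theta_{xy}(z)=\theta(g^{-1}z)$. Then
\begin{equation}\label{two}
d\theta_{xy}\sim\eta_y-\eta_x.
\end{equation}

\smallskip\noindent\emph{Three points.}
For pairwise opposite $x_0,x_1,x_2$, let $\Theta_{012}=\theta_{12}-\theta_{02}+\theta_{01}$. By \eqref{two} we have $d\Theta\sim0$. In other words, the oscillation of $\Theta_{012}$ on $Y$ is bounded independently of the triple. Thus
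$$h(x_0,x_1,x_2)=-\sup_{z\in Y}\Theta_{012}(z)$$
is finite and $h\sim-\Theta$. The function $h$ is $G$-invariant, and it is Borel because $\Theta$ is continuous. Moreover $\delta h\sim-\delta\delta\theta=0$.

\smallskip\noindent\emph{Conclusion.}
For $g_j\in G$ put $z_j=g_jo$ and $x_j=g_jP$. The formula
$$\zeta(g_0,g_1)=\eta_0(z_0,z_1)+\theta_{01}(z_1)$$
defines an element of $L^0(G^2)^G$. Its coboundary, as a cochain on $G$, is
$$d\eta_0(z_0,z_1,z_2)+(\eta_1-\eta_0-d\theta_{01})(z_1,z_2)+\Theta_{012}(z_2).$$
By \eqref{one} and \eqref{two}, this is at bounded distance from $\kappa(z_0,z_1,z_2)-h(x_0,x_1,x_2)$. Taking coboundaries once more, we see that the pullbacks of $d\kappa$ and $\delta h$ to $G^4$ differ by the coboundary of an element of $L^\infty(G^3)^G$.
\end{proof}

\begin{rem}
In bounded cohomology the evaluation map is an isomorphism \cite[Corollary 7.5.9]{Mon01}. So Proposition \ref{reduction} also shows, for every $G$, that no nonzero class of $NH^3_m(G\acts X)$ has a bounded representative. This is the degree $3$ case of \cite[Conjecture 8]{BS}.
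\end{rem}

\section{Products of isometries of real hyperbolic spaces}\label{sec:hyp}

\subsection{Busemann functions}
Consider first one factor $\HH^n=\{z\in\R^n\mid z_n>0\}$, with $o=(0,\dots,0,1)$. Then $\pi(z)=\log z_n$. For distinct $x,y\in\R^{n-1}$ set
$$B_x(z)=\log\frac{z_n}{\|z-x\|^2},\qquad f_{xy}=f_{yx}=B_x+B_y+2\log\|x-y\|.$$
An isometry $g$, seen as a M\"obius transformation with conformal factor $|g'|$, satisfies
$$\|gu-gv\|^2=|g'(u)|\,|g'(v)|\,\|u-v\|^2,\qquad(gz)_n=|g'(z)|\,z_n.$$
Hence $B_{gx}(gz)=B_x(z)-\log|g'(x)|$, and both $f$ and $dB$ are invariant. As $x\to\infty$, $dB_x$ tends to $d\pi=\omega_\infty$. By invariance and continuity, $dB_x=\omega_x$ for all $x$.

For a product we apply these formulas in each factor. We obtain an invariant $\fa$-valued function $f$, defined for almost every pair in $X$, with
\begin{equation}\label{f}
df_{01}=\omega_0+\omega_1,\qquad f_{02}+f_{13}-f_{12}-f_{03}=2L_{0123}.
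\end{equation}
We also put $\psi_{012}=f_{01}+f_{12}-f_{02}$, so that $d\psi_{012}=2\omega_1$.

Fix $\alpha\in\wedge^2\fa^*$. For $\fa$-valued cochains $u,v$ on $Y$, of degrees $p$ and $r$, we denote by $uv$ their cup product through $\alpha$:
$$(uv)(z_0,\dots,z_{p+r})=\alpha\big(u(z_0,\dots,z_p),v(z_p,\dots,z_{p+r})\big).$$
Then $d(uv)=(du)v+(-1)^pu(dv)$, and $uv=-vu$ when $p=r=0$. In this notation $\beta_0=\omega_0\omega_0$. All the cochains below are built from $f$ and $\omega$, so they are $G$-invariant.

\subsection{Proof of Theorem \ref{hyp3}}
We solve \eqref{chain} for $q=1$ by
\begin{align*}
\beta_1&=f_{01}\omega_1+\omega_0f_{01},\\
\beta_2&=(f_{02}-f_{12})(f_{01}-f_{02})=f_{01}f_{12}+f_{12}f_{02}+f_{02}f_{01}.
\end{align*}
Indeed, $d\beta_1=(\omega_0+\omega_1)\omega_1-\omega_0(\omega_0+\omega_1)=\omega_1\omega_1-\omega_0\omega_0=\delta\beta_0$. Next,
\begin{align*}
\delta\beta_1&=(f_{12}-f_{02})\omega_2+\omega_0(f_{01}-f_{02})+\omega_1f_{12}+f_{01}\omega_1,\\
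d\beta_2&=(\omega_0-\omega_1)(f_{01}-f_{02})+(f_{02}-f_{12})(\omega_1-\omega_2).
\end{align*}
The difference is $\omega_1\psi_{012}+\psi_{012}\omega_1=\frac12d(\psi_{012}\psi_{012})$, which vanishes since $\psi_{012}\psi_{012}=0$.

Writing one face on each line, we have
\begin{align*}
\delta\beta_2={}&f_{23}f_{13}+f_{13}f_{12}+f_{12}f_{23}\\
{}+{}&f_{23}f_{02}+f_{02}f_{03}+f_{03}f_{23}\\
{}+{}&f_{01}f_{13}+f_{13}f_{03}+f_{03}f_{01}\\
{}+{}&f_{01}f_{02}+f_{02}f_{12}+f_{12}f_{01}.
\end{align*}
Put $E_1=f_{01}+f_{23}$, $E_2=f_{02}+f_{13}$ and $E_3=f_{03}+f_{12}$. Summing the columns and using \eqref{f} gives
$$\delta\beta_2=E_1E_2+E_2E_3+E_3E_1=(E_2-E_3)(E_2-E_1)=4L_{0123}L_{1230}.$$
By \eqref{answer} this cocycle represents $s(\alpha)$. It is alternating because $\beta_2$ is alternating in $x_0,x_1,x_2$.\qed

\begin{rem}
The computation of $\delta\beta_2$ is the classical one that produces $z\wedge(1-z)$ from four vectors in a plane, see \cite{Gon}. For two factors $\HH^2$ the resulting cocycle first appeared in \cite{Mon22}.
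\end{rem}

\subsection{Proof of Theorem \ref{hyp4}}
We solve \eqref{chain} for $q=2$ by
$$\beta_1=\tfrac12\psi_{012}\,\omega_1,\qquad\beta_2=L_{0123}(f_{01}-f_{02}).$$
Indeed, $\delta\beta_0=\omega_1\omega_1-\omega_0\omega_0+\omega_0\omega_0=d\beta_1$. By \eqref{f},
$$\delta\beta_1=\tfrac12(\psi_{123}-\psi_{023})\,\omega_2+\tfrac12(\psi_{013}-\psi_{012})\,\omega_1=L_{0123}(\omega_1-\omega_2)=d\beta_2.$$
The definition of $L$ gives $L_{0124}-L_{0123}=L_{0134}=L_{0234}-L_{1234}$. Therefore
\begin{align*}
\delta\beta_2&=L_{1234}(f_{12}-f_{13})-L_{0234}(f_{02}-f_{03})\\
&\qquad+L_{0134}(f_{01}-f_{03})-(L_{0124}-L_{0123})(f_{01}-f_{02})\\
&=L_{1234}(f_{12}-f_{13}-f_{02}+f_{03})\\
&=2L_{0123}L_{1234}.
\end{align*}
By \eqref{answer} this cocycle represents $i(\alpha)$. Reversing the order of five points is an even permutation. It exchanges $L_{0123}$ and $L_{1234}$, and so changes the sign of the cocycle. Hence the alternation is zero.\qed

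\subsection{Proof of Theorem \ref{inj} for products}
The group $\Isom(\HH^n)$ has at most two orbits on triples of distinct boundary points. So the function $h$ of Proposition \ref{reduction} takes at most $2^k$ values. In particular it is bounded, and $\delta h$ is trivial in bounded cohomology.\qed

\section{The group $\SL(3,\K)$}\label{sec:sl}

\subsection{Busemann functions}
Take $K=\mathrm{SO}(3)$ or $\mathrm{SU}(3)$. The flag $x_+=(v_+,\varphi_+)$ consists of the first basis vector and the third coordinate form. For $g=ank$ we have $\|g^{-1}v_+\|=a_{11}^{-1}$ and $\|\varphi_+\circ g\|=a_{33}$, and the quotient of these two norms is $a_{22}$. For $\alpha=e_2^*$ and $F=(v,\varphi)$ it follows that
$$\alpha_F=dB_F,\qquad\text{where}\quad B_F(go)=\log\|g^{-1}v\|-\log\|\varphi\circ g\|.$$
For generic flags $F_j=(v_j,\varphi_j)$, put
$$m_{ij}=\log|\varphi_i(v_j)|,\qquad\Delta_{ijk}=\log|\det(v_i,v_j,v_k)|.$$
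The functions $B$, $m$ and $\Delta$ are $G$-invariant, but they depend on the representatives $v_j,\varphi_j$. If these are multiplied by scalars of modulus $e^{s_j}$ and $e^{t_j}$, then
\begin{equation}\label{weights}
B_i,\ m_{ij},\ \Delta_{ijk}\quad\text{increase by}\quad s_i-t_i,\ \ t_i+s_j,\ \ s_i+s_j+s_k,
\end{equation}
respectively. A linear combination in which these increments cancel is an invariant function of the flags and of a point of $Y$.

The combinations of $m$ and $\Delta$ whose coboundaries give the two cocycles already occur in remarks in the introduction of \cite{BS}, where the first is credited to Falbel. We complete them with the functions $B_j$ to solutions of \eqref{chain}.

\subsection{Proof of Theorem \ref{sl2}}
For $q=1$ we have $\delta\beta_0=d(B_1-B_0)$. By \eqref{weights}, the primitive
$$\beta_1=B_1-B_0-(m_{01}-m_{10})$$
does not depend on the representatives. By \eqref{answer}, $s(e_2^*)$ is represented by
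$$-\delta\beta_1=(m_{12}-m_{21})-(m_{02}-m_{20})+(m_{01}-m_{10})=\log|\tau|.$$
This cocycle is alternating because $\beta_1$ is.\qed

\subsection{Proof of Theorem \ref{sl3}}
For $q=2$ we have $\delta\beta_0=dB_1$. Let
$$D_{012}=\Delta_{012}-m_{10}-m_{12},\qquad\sigma_{01}=m_{01}+m_{10}.$$
By \eqref{weights}, rescaling adds $s_1-2t_1$ to $D_{012}$ and $2(s_1+t_1)$ to $(\delta\sigma)_{012}$. Hence the primitive
$$\beta_1=B_1-\tfrac23D_{012}-\tfrac16(\delta\sigma)_{012}$$
does not depend on the representatives. Its first and last terms are $\delta$-closed, so $i(e_2^*)$ is represented by $-\delta\beta_1=\frac23\delta D$. Finally,
\begin{align*}
\delta D&=(m_{20}-m_{21}+\Delta_{123}-\Delta_{023})-(m_{13}-m_{12}+\Delta_{012}-\Delta_{013})\\
&=\log|z_{23}|-\log|z_{10}|.
\end{align*}
Reversing the order of four flags is an even permutation which exchanges $z_{10}$ and $z_{23}$. So this cocycle is non-alternating.\qed

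\subsection{Proof of Theorem \ref{inj} for $\SL(3,\K)$}
Flags are pairwise opposite when $\varphi_i(v_j)\neq0$ for all $i\neq j$. The formula for $\tau$ shows that $\tau_{123}\tau_{013}=\tau_{023}\tau_{012}$. Let $T=\K\smallsetminus\{0,-1\}$.

\begin{lem}\label{flags}
For each $t\in T$, the pairwise opposite triples with triple ratio $t$ form one $G$-orbit. If $t_0,\dots,t_3\in T$ satisfy $t_0t_2=t_1t_3$, then some pairwise opposite quadruple has
$$(\tau_{123},\tau_{023},\tau_{013},\tau_{012})=(t_0,t_1,t_2,t_3).$$
\end{lem}

\begin{proof}
Given a triple with triple ratio $t$, rescale $\varphi_2,v_0,\varphi_1,v_2,\varphi_0$ in turn so that
$$\big(\varphi_i(v_j)\big)_{0\leq i,j\leq2}=\begin{pmatrix}0&t&1\\1&0&1\\1&1&0\end{pmatrix}.$$
The determinant is $1+t\neq0$, so the $v_j$ form a basis. Conversely, any basis determines such a triple. Two of these triples differ by a linear automorphism, and a scalar multiple of it lies in $G$ since $\K$ has cube roots.

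Now take such a triple with $t=t_3$, and let $(r_0,r_1,r_2)=(t_1,t_0,1)$. Given $v_3=\xi_0v_0+\xi_1v_1+\xi_2v_2$, define $\varphi_3$ by $\varphi_3(v_j)=r_j\varphi_j(v_3)$ for $j\leq2$. The condition $\varphi_3(v_3)=0$ reads
$$t_0(1+t_2)\,\xi_0\xi_1+(1+t_1)\,\xi_0\xi_2+(1+t_0)\,\xi_1\xi_2=0.$$
This is a nondegenerate conic through $v_0$. It has infinitely many $\K$-points, and at most two on each line. Choose $v_3$ on it and outside the kernels of $\varphi_0,\varphi_1,\varphi_2$. Then $(v_3,\varphi_3)$ is a flag opposite to the other three, and
$$\tau_{123}=r_1/r_2=t_0,\qquad\tau_{023}=r_0/r_2=t_1,\qquad\tau_{013}=t_3r_0/r_1=t_2.\qedhere$$
\end{proof}

Let $h$ be as in Proposition \ref{reduction}, with $|\delta h|\leq C$. By Lemma \ref{flags}, we have $h=\bar h\circ\tau$ on the conull set $\{\tau\neq-1\}$, for a Borel function $\bar h:T\to\R$. The second part of the lemma, applied to $(tu,u,u',tu')$, gives
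$$\big|\big(\bar h(tu)-\bar h(u)\big)-\big(\bar h(tu')-\bar h(u')\big)\big|\leq C\qquad\text{whenever }u,tu,u',tu'\in T.$$
Define $\rho:\K^*\to\R$ by $\rho(t)=\bar h(t)-\bar h(1)$ for $t\in T$, and $\rho(-1)=\bar h(-2)-\bar h(2)$. Then $\rho(t)$ is within $C$ of $\bar h(tu)-\bar h(u)$ whenever $u,tu\in T$. Given $t,t'\in\K^*$, choose $u$ with $u,tu,tt'u\in T$. It follows that
$$|\rho(tt')-\rho(t)-\rho(t')|\leq3C.$$
Thus $\rho$ is a Borel quasimorphism of the abelian group $\K^*$. Its homogenization $\chi(t)=\lim_n\rho(t^n)/n$ is a Borel homomorphism at bounded distance from $\rho$. Hence $h-\chi\circ\tau$ is essentially bounded. Since $\tau$ is a multiplicative cocycle, $\delta h=\delta(h-\chi\circ\tau)$, so $\delta h$ is trivial in bounded cohomology.\qed

\begin{thebibliography}{Mon22}

\bibitem[AM13]{AM} T. Austin and C. C. Moore, \emph{Continuity properties of measurable group cohomology}, Math. Ann. \textbf{356} (2013), 885--937.

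\bibitem[BFG14]{BFG} N. Bergeron, E. Falbel and A. Guilloux, \emph{Tetrahedra of flags, volume and homology of $\SL(3)$}, Geom. Topol. \textbf{18} (2014), 1911--1971.

\bibitem[Blo00]{Bloch} S. Bloch, \emph{Higher regulators, algebraic $K$-theory, and zeta functions of elliptic curves}, CRM Monograph Series 11, Amer. Math. Soc., 2000.

\bibitem[BBI18]{BBI} M. Bucher, M. Burger and A. Iozzi, \emph{The bounded Borel class and $3$-manifold groups}, Duke Math. J. \textbf{167} (2018), 3129--3169.

\bibitem[BS22]{BS} M. Bucher and A. Savini, \emph{Some explicit cocycles on the Furstenberg boundary for products of isometries of hyperbolic spaces and $\SL(3,\K)$}, arXiv:2209.10331.

\bibitem[BS23]{BSalt} M. Bucher and A. Savini, \emph{Alternating cochains on Furstenberg boundaries and measurable cohomology}, arXiv:2306.17294.

\bibitem[BS25]{BScont} M. Bucher and A. Savini, \emph{Continuous cochains on Furstenberg boundaries and injectivity of the comparison map}, arXiv:2510.05333.

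\bibitem[BM02]{BM} M. Burger and N. Monod, \emph{On and around the bounded cohomology of $\SL_2$}, in: Rigidity in dynamics and geometry, Springer, 2002, 19--37.

\bibitem[Gon95]{Gon} A. B. Goncharov, \emph{Geometry of configurations, polylogarithms, and motivic cohomology}, Adv. Math. \textbf{114} (1995), 197--318.

\bibitem[Gui80]{Gui} A. Guichardet, \emph{Cohomologie des groupes topologiques et des alg\`ebres de Lie}, CEDIC, Paris, 1980.

\bibitem[KRS26]{KRS} A. Kupers, D. Rudenko and I. Sierra, \emph{On the injectivity conjecture of Monod}, arXiv:2612.22720.

\bibitem[Mon01]{Mon01} N. Monod, \emph{Continuous bounded cohomology of locally compact groups}, Lecture Notes in Math. 1758, Springer, 2001.

\bibitem[Mon04]{Mon04} N. Monod, \emph{Stabilization for $\SL_n$ in bounded cohomology}, Contemp. Math. \textbf{347} (2004), 191--202.

\bibitem[Mon06]{Mon06} N. Monod, \emph{An invitation to bounded cohomology}, Proceedings of the International Congress of Mathematicians, Vol. II, Eur. Math. Soc., 2006, 1183--1211.

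\bibitem[Mon22]{Mon22} N. Monod, \emph{The cohomology of semi-simple Lie groups, viewed from infinity}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022), 144--159.

\bibitem[Pie18]{Pieters} H. Pieters, \emph{The boundary model for the continuous cohomology of $\Isom(\HH^n)$}, Groups Geom. Dyn. \textbf{12} (2018), 1239--1263.

\end{thebibliography}

\end{document}
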